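\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\drr}{drr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\vi}{\ensuremath{\mathcal{V}\mathrm{I}}}

\begin{document}

\title[Comparison and dimension growth]{Comparison and dimension growth for Villadsen algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toms and Winter proved that a simple Villadsen algebra of the first type has strict comparison exactly when it has slow, or bounded, dimension growth. This is now known for all simple unital AH algebras. We study the equivalence when strict comparison is relaxed to a bound $r$ on the radius of comparison. For the algebras of Toms and Winter it survives in a sharp form: the radius is at most $r$ if and only if there are AH decompositions with $\dim\le 2r\cdot\rank+g(\rank)$, where $g$ may tend to infinity as slowly as one likes. For general AH algebras it fails completely. For every $r>0$ and every function $g$ we construct a simple unital AH algebra with unique trace and radius of comparison $r$ which has no AH decomposition with $\dim\le g(\rank)$. In particular, finite radius of comparison does not imply finite dimension-rank ratio.
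\end{abstract}

\maketitle

\section{Introduction}

Villadsen's two constructions (\cite{V1}, \cite{V2}) showed that high-dimensional topology can persist in a simple nuclear C$^*$-algebra. Toms and Winter found out exactly when it does for algebras of the first type over a finite complex (\cite[Theorem 3.4]{TW}). For these, $\mathcal Z$-stability, strict comparison, finite decomposition rank, approximate divisibility, slow dimension growth and bounded dimension growth are one and the same property.

Their theorem has since been extended very far. The six conditions agree for all simple unital infinite-dimensional AH algebras (\cite{Wi}, \cite{Lin}, \cite{To3}, \cite{To4}). The conjecture which grew out of it, with nuclear dimension in place of decomposition rank, now holds for all simple separable nuclear non-elementary C$^*$-algebras. The last implication was obtained in 2026 (\cite{Th}, \cite{EHSSTW}, \cite{OAI}).

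All of these results concern the regular case. Two of the six conditions, however, express the vanishing of numerical invariants introduced by Toms in \cite{To1}. The radius of comparison $\rc(A)$ measures the failure of strict comparison, and the dimension-rank ratio $\drr(A)$ measures the failure of slow dimension growth. Toms proposed the first as an abstract version of the second, and proved in \cite{To2} that $2\rc(A)\le\drr(A)$. The results above say that for simple AH algebras equality holds when $\rc(A)=0$. The natural strengthening of the theorem of Toms and Winter is that it holds at every radius.

We settle this in both directions. For the algebras of \cite{TW} equality does hold, and the excess of the dimension over $2\rc(A)$ times the rank can be made to grow arbitrarily slowly. Equality also holds for all simple AH algebras with diagonal maps. For general simple AH algebras, on the other hand, a positive radius of comparison puts no restriction at all on dimension growth: not a linear one, and not one of any other order. Zero is the only value of the radius of comparison which bounds dimension growth.

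The positive half rests on recent work. Elliott, Li and Niu computed the radius of comparison of many Villadsen algebras (\cite{ELN}). Elliott and Niu have shown that for diagonal AH algebras it is half of the mean dimension (\cite{EN}), an invariant which Niu had already linked to local homogeneous approximations (\cite{Niu}). What we add there is the passage to AH decompositions and the sharp error term.

The negative half is the main contribution, and does not use that work. It requires a lower bound for the dimensions in an \emph{arbitrary} AH decomposition which the radius of comparison cannot see. We obtain one from the rational homotopy groups of unitary groups of corners. Like the argument of Dadarlat and Eilers in \cite{DE}, it exploits the fact that the connecting maps of a decomposition are exact $*$-homomorphisms.

Section 2 fixes notation and Section 3 states the main result. Its positive half is proved in Section 4. Section 5 develops the obstruction, Section 6 constructs the examples, and Section 7 applies the one to the other.

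\section{Preliminaries and notation}

\subsection{AH algebras and dimension growth}
A \emph{block} is the section algebra $\Gamma(\End V)$ of a complex vector bundle $V$ of constant rank $N\ge1$ over a compact metrisable space $Z$. Its \emph{rank} is $N$ and its \emph{dimension} is the covering dimension of $Z$. We identify bundles with projections. An \emph{AH decomposition} of a unital C$^*$-algebra $A$ is an inductive sequence with limit $A$ whose terms $B_j$ are finite direct sums of blocks and whose maps are unital. If $A$ is simple and infinite-dimensional, then the least rank of a block of $B_j$ tends to infinity. The \emph{dimension-rank ratio} is
\[
\drr(A)=\inf\ \limsup_{j\to\infty}\ \max\Big\{\frac{\dim B}{\rank B}\ :\ B\text{ a block of }B_j\Big\},
\]
where the infimum runs over all AH decompositions.

\subsection{The radius of comparison}
We write $\precsim$ for Cuntz subequivalence, and $d_\tau(a)=\lim_n\tau(a^{1/n})$ for a tracial state $\tau$. For a unital AH algebra $A$, the \emph{radius of comparison} $\rc(A)$ is the infimum of those $r>0$ for which $a\precsim b$ whenever $a,b\in M_\infty(A)_+$ satisfy $d_\tau(a)+r<d_\tau(b)$ for all $\tau$. For simple $A$ it vanishes exactly when $A$ has strict comparison. By \cite{To1} and \cite{To2},
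\begin{equation}\label{known}
\rc(M_n(A))=\rc(A)/n\qquad\text{and}\qquad 2\rc(A)\le\drr(A).
\end{equation}

\subsection{Diagonal maps}
An AH decomposition $(A_i,\phi_i)$ is \emph{diagonal} if $A_i=\bigoplus_kM_{n_{i,k}}(C(X_{i,k}))$ and each component of $\phi_i$ has the form
\[
f\mapsto\mathrm{diag}(f\circ\lambda_1,\dots,f\circ\lambda_s),
\]
where each \emph{eigenvalue map} $\lambda$ takes $X_{i+1,k}$ continuously into some $X_{i,k'}$. Put $X_i=\bigsqcup_kX_{i,k}$. For a finite open cover $\alpha$ of $X_i$ and $j>i$, let $\mathcal D_{j,k}(\alpha)$ be the least dimension of the nerve of a finite open cover of $X_{j,k}$ which refines $\lambda^{-1}(\alpha)$ for every eigenvalue map $\lambda:X_{j,k}\to X_i$ of $\phi_{i,j}:A_i\to A_j$. We shall use the following half of the equality between mean dimension and $2\rc(A)$.

\begin{thm}[Elliott--Niu, {\cite[Theorem 1.1]{EN}}]\label{EN}
Let $A$ be simple and unital, with a diagonal decomposition in which the $X_{i,k}$ are connected. Then for every $i$ and every finite open cover $\alpha$ of $X_i$,
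\[
\lim_{j\to\infty}\max_k\frac{\mathcal D_{j,k}(\alpha)}{n_{j,k}}\le2\rc(A).
\]
\end{thm}

\section{Villadsen algebras and the main result}

\subsection{Villadsen algebras of the first type}
Following \cite{TW}, a \emph{$\vi$ algebra with seed space $X$} is the limit of a diagonal system $A_i=M_{k_i}(C(X_i))$ in which $X_1=X$, each $X_{i+1}$ is a Cartesian power of $X_i$, and every eigenvalue map is a co-ordinate projection or is constant. Let $M_{i,j}=k_j/k_i$ be the number of eigenvalue maps of $\phi_{i,j}$, and let $N_{i,j}$ be the number of distinct co-ordinate projections among them. The ratio $N_{i,j}/M_{i,j}$ is non-increasing in $j$.

\subsection{The main theorem}

\begin{thm}\label{main}
{\rm(A)} Let $A$ be a simple infinite-dimensional $\vi$ algebra whose seed space is a finite CW complex, and let $0\le r<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\rc(A)\le r$;
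\item[(ii)] $\drr(A)\le2r$;
\item[(iii)] for every $g:\N\to[0,\infty)$ tending to infinity, $A$ has an AH decomposition all of whose blocks $B$ satisfy
\[
\dim B\le2r\cdot\rank B+g(\rank B).
\]
\end{enumerate}
Conditions {\rm(i)} and {\rm(ii)} are equivalent for every simple unital C$^*$-algebra with a diagonal decomposition.

{\rm(B)} For every $0<r<\infty$ and every $g:\N\to[0,\infty)$ there is a simple unital AH algebra $A$ with a unique tracial state and $\rc(A)=r$ such that, in every AH decomposition of $A$, all but finitely many terms have a block $B$ with
\[
\dim B>g(\rank B).
\]
\end{thm}

\begin{rems}
$\bullet$ For $r=0$ and $g(n)=n^{1/4}$, condition (iii) gives very slow dimension growth, and hence bounded dimension growth by \cite{G}. So the case $r=0$ of (A) is the equivalence of strict comparison with slow and bounded dimension growth in \cite{TW}.

\noindent$\bullet$ With $g(n)=n^2$, part (B) gives simple AH algebras with $\drr(A)=\infty$ and arbitrarily small positive radius of comparison. The ratio $\drr(A)/\rc(A)$ can also be finite and arbitrarily large; see the end of Section 7.

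\noindent$\bullet$ The connecting maps in (B) are diagonal except that their point evaluations are twisted by line bundles, as in Villadsen's algebras of the second type. So the last statement of (A) fails once this twisting is allowed.

\noindent$\bullet$ We do not know whether $g$ can be taken bounded in (iii) when $r>0$, nor whether $\drr(A)=2\rc(A)$ for all simple unital AH algebras of stable rank one. Part (B) makes no claim about subhomogeneous decompositions or merely local approximations.
\end{rems}

\section{Comparison bounds dimension growth for diagonal maps}

This section proves Theorem \ref{main}(A). The implication (ii)$\Rightarrow$(i) is \eqref{known}, and (iii)$\Rightarrow$(ii) follows on taking $g(n)=\sqrt n$. The nerve construction in the next proof is adapted from \cite{Niu}.

\begin{prop}
If $A$ is simple and unital with a diagonal decomposition, then $\drr(A)\le2\rc(A)$.
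\end{prop}

\begin{proof}
We first improve the spaces. Embed each $X_{i,k}$ in its own Hilbert cube, viewed as a convex subset of $\ell^2$, and extend the eigenvalue maps to the cubes. Successively choose closed neighbourhoods $U_j$ of $X_j$ which, in each cube, are the product of a finite polyhedron with the remaining co-ordinates. Take $U_j$ so small that for all $i<j$ the eigenvalue maps of $\phi_{i,j}$ carry it into $U_i$ and to within $1/j$ of $X_i$. The $U_j$ support a diagonal system, and restriction maps its limit onto $A$. A function on $U_i$ which vanishes on $X_i$ has images whose norms tend to zero, so this map is an isomorphism. After splitting into components, we may therefore assume that each $X_{i,k}$ is a connected neighbourhood retract in a Hilbert cube.

Fix $i$, a finite set $F\subseteq A_i$ and $\epsilon>0$. Let $\alpha$ be a finite open cover of $X_i$ by sets of diameter less than $\delta$. By Theorem \ref{EN}, for large $j$ each $X_{j,k}$ has a finite open cover $\beta$ which refines every $\lambda^{-1}(\alpha)$ and whose nerve $K_k$ has dimension at most $(2\rc(A)+\epsilon)n_{j,k}$. A partition of unity gives a map $\zeta_k:X_{j,k}\to K_k$.

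Pick a point $x_U$ in each $U\in\beta$. For an eigenvalue map $\lambda$, extend $U\mapsto\lambda(x_U)$ affinely over $K_k$. On a simplex whose vertices all contain $x$, the extension stays within $\delta$ of $\lambda(x)$. For small $\delta$ we may thus compose with the retraction and get $\tilde\lambda:K_k\to X_i$, with $\tilde\lambda\circ\zeta_k$ as close to $\lambda$ as we please. The maps $\tilde\lambda$ and $\zeta_k$ define unital $*$-homomorphisms
\[
A_i\longrightarrow\bigoplus_kM_{n_{j,k}}(C(K_k))\longrightarrow A_j,
\]
whose composite is within $\epsilon$ of $\phi_{i,j}$ on $F$ if $\delta$ is small enough. Repeat this with growing finite sets and summable tolerances. By Elliott's approximate intertwining argument (\cite[Section 2.3]{R}), the middle algebras form an AH decomposition of $A$.
\end{proof}

For (iii) we refine the regrouping of eigenvalue maps in \cite[Proposition 5.2]{TW} by means of a familiar packing argument.

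\begin{lem}\label{pack}
Any $Pq$ objects of at most $Ph$ colours can be split into $P$ groups of $q$ objects, each group having at most $h+1$ colours.
\end{lem}

\begin{proof}
The case $P=1$ is trivial, so let $P\ge2$. Add empty colour classes until there are $Ph$, and list the classes in order of size. The first $h$ classes together have at most $q$ elements, and the last $h$ have at least $q$. Hence some $h$ consecutive classes have at most $q$ elements in all, and at least $q$ once the next class is added. Form a group from these $h$ classes and part of the next. There remain $(P-1)q$ objects of at most $(P-1)h$ colours, and induction applies.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(iii)}]
Fix $i$, and put $d=\dim X_i$ and $\gamma=\lim_jN_{i,j}/M_{i,j}$. Choose a cube $[0,1]^d\subseteq X_i$ and a finite open cover $\alpha$ of $X_i$ no member of which meets two opposite faces. A component of $X_j$ contains the corresponding cube of dimension $dN_{i,j}$, so Lebesgue's covering theorem gives $\max_k\mathcal D_{j,k}(\alpha)\ge dN_{i,j}$. Theorem \ref{EN} yields $\gamma d\le2rk_i$.

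Choose $j_0$ so large that $q=M_{i,j_0}$ satisfies $g(k_iq)\ge3d$. For $j>j_0$ put $P=M_{j_0,j}$ and $h=\lceil(N_{i,j}+1)/P\rceil$. Then $h\le\gamma q+2$ for large $j$. Colour the $Pq$ eigenvalue maps of $\phi_{i,j}$, using one colour for each co-ordinate projection and one for all the constants, and apply Lemma \ref{pack}. A group involving $s$ distinct projections defines a map which factors through $M_{k_iq}(C(X_i^s))$. So $\phi_{i,j}$ factors unitally through a sum of such blocks, each of dimension
\[
sd\le(\gamma q+3)d\le2rk_iq+g(k_iq).
\]
Since $i$ was arbitrary, these sums yield the required decomposition.
\end{proof}

\section{An obstruction in non-stable $\mathrm K$-theory}

\subsection{Unitary groups and Chern polynomials}
Our invariant is extracted from the non-stable $\mathrm K$-groups of \cite{Tho}.

\begin{dfn}
For a unital C$^*$-algebra $A$, a projection $p\in M_\infty(A)$ and $n\ge1$, let $F_n(p)\subseteq\mathrm K_0(A)\otimes\Q$ be the subspace spanned by the image of
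\[
\pi_{2n-1}\big(U(pM_\infty(A)p)\big)\longrightarrow\pi_{2n-1}(U_\infty(A))\cong\mathrm K_0(A).
\]
\end{dfn}

If $p\precsim p'$, then $F_n(p)\subseteq F_n(p')$. Homotopy groups of unitary groups commute with inductive limits. Therefore, if $z$ and $p$ come from a term of an inductive sequence, then $z\in F_n(p)$ holds in the limit if and only if it holds in all sufficiently late terms. This is what lets us pass between two decompositions of one algebra.

For a compact metrisable space $Z$, let $H(Z)$ be its even rational \v Cech cohomology ring. A bundle $V$ of rank $m$ has the monic Chern polynomial
\[
P_V(t)=\sum_j(-1)^jc_j(V)t^{m-j}\in H(Z)[t],
\]
and $P_{V\oplus V'}=P_VP_{V'}$. (Bundles of non-constant rank are treated one clopen set at a time.) For monic $P$, let $\Res(f/P)$ be the coefficient of $t^{-1}$ in the expansion of $f/P$ in descending powers of $t$. A class $z\in\mathrm K^0(Z)\otimes\Q$ determines, and is determined by, the $H(Z)$-linear map
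\[
\mu_z:H(Z)[t]\to H(Z),\qquad\mu_z(f)=\sum_j\ch_j(z)f^{(j)}(0).
\]
For a bundle, $\mu_V(f)=\Res(fP_V'/P_V)$ is the sum of the values of $f$ at the Chern roots. We say that a linear map \emph{kills} a polynomial if it vanishes on all multiples of it.

\begin{lem}\label{criterion}
Let $V$ be a bundle over $Z$ and $z\in\mathrm K^0(Z)\otimes\Q$. Then $z\in F_n(V)$ if and only if the map $f\mapsto\mu_z(f^{(n-1)})$ kills $P_V$.
\end{lem}

\begin{proof}
By continuity we may take $Z$ to be a connected finite complex. Let $m=\rank V$. The unitary group $U(V)$ of $\Gamma(\End V)$ is the gauge group of $V$, and its classifying space is the component of $V$ in $\mathrm{Map}(Z,BU(m))$. An element of $\pi_{2n-1}(U(V))$ with image $z$ defines, by clutching, a bundle $\widetilde V$ over $Z\times S^{2n}$ with $\ch(\widetilde V)=\ch(V)+\eta\ch(z)$, where $\eta$ generates $H^{2n}(S^{2n})$. Write
\[
P_{\widetilde V}=P_V+\eta S,\qquad S=\sum_{j=1}^ms_jt^{m-j},\quad s_j\in H^{2j-2n}(Z;\Q).
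\]
The Chern classes give a rational equivalence $BU(m)\to\prod_{j\le m}K(\Q,2j)$. By Thom's description of spaces of maps into Eilenberg--MacLane spaces, the coefficients $s_j$ therefore define an isomorphism
\[
\pi_{2n-1}(U(V))\otimes\Q\cong\bigoplus_{j=1}^mH^{2j-2n}(Z;\Q)
\]
(see \cite[Section 2]{AB} and \cite{HMR}). Now $\mu_{\widetilde V}(f)=\mu_V(f)+\eta\mu_z(f^{(n)})$. Comparing logarithmic derivatives of Chern polynomials gives $(S/P_V)'=\sum_b\mu_z((t^b)^{(n)})t^{-b-1}$, whence
\[
S/P_V=-\sum_{b\ge0}\mu_z\big((t^b)^{(n-1)}\big)t^{-b-1}.
\]
For any $z$ the series on the right determines $z$, and is homogeneous of degree $-2n$ when $t$ has degree $2$. So $z\in F_n(V)$ exactly when its product with $P_V$ is a polynomial. For $i\ge0$, the coefficient of $t^{-i-1}$ in that product is $-\mu_z((t^iP_V)^{(n-1)})$.
\end{proof}

\subsection{A splitting principle}
Rationally, every $*$-homomorphism between blocks behaves like a twisted diagonal map. The argument is the one used for spaces of commuting matrices in \cite{Ba}.

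\begin{lem}\label{split}
Let $\psi$ be a $*$-homomorphism from a block over $Z$ to a block over $Z'$. After partitioning $Z'$ into finitely many clopen sets, the following holds over each of them. There are a compact metrisable space $\widetilde Z$, a map $\widetilde Z\to Z'$ which is injective on rational cohomology, maps $\lambda_s:\widetilde Z\to Z$ and line bundles $\Lambda_s$ over $\widetilde Z$ such that $\psi_*(z)$ pulls back to $\sum_s\lambda_s^*(z)[\Lambda_s]$ for all $z\in\mathrm K^0(Z)$.
\end{lem}

\begin{proof}
By Morita equivalence, $\psi_*$ is given by tensoring over $C(Z)$ with the sections of a Hermitian bundle $E$ over $Z'$ equipped with a unital $*$-homomorphism $C(Z)\to\Gamma(\End E)$. We may assume that $E$ has constant rank $m$. Let $\widetilde Z$ be the closed subset of the flag bundle of $E$ consisting of the ordered orthogonal decompositions of a fibre into $C(Z)$-invariant lines. The $s$th line defines $\Lambda_s$, and the character of $C(Z)$ on it defines $\lambda_s$.

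The symmetric group $S_m$ acts on $\widetilde Z$. Each fibre of $\widetilde Z/S_m\to Z'$ is a product, over the joint eigenspaces, of spaces $\mathrm{Fl}(\mathbb C^k)/S_k$. These are rationally acyclic, since the cohomology of the flag manifold is the regular representation of $S_k$. The Vietoris--Begle theorem now gives $H^*(Z';\Q)\cong H^*(\widetilde Z/S_m;\Q)\cong H^*(\widetilde Z;\Q)^{S_m}$.
\end{proof}

\subsection{The class attached to a block}

\begin{prop}\label{block}
Let $p\in A$ be the image of the unit of a block of rank $N$ in an AH decomposition of $A$. Let $D$ be an integer which is at least $N$ plus the dimension of the block. Then there is $w\in\mathrm K_0(A)\otimes\Q$ with the following properties, for all projections $p',p_1,\dots,p_k\in M_\infty(A)$ and $m_1,\dots,m_k\in\N$:
\begin{enumerate}
\item[(a)] $w\in F_N(p)$;
\item[(b)] if $p\precsim\bigoplus_im_ip_i$, then $w\in F_1\big(\bigoplus_i(m_i+D)p_i\big)$;
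\item[(c)] if $w\in F_N(p')$, then $[p]\in F_2(p'\oplus p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let the block be $\Gamma(\End V)$, over $Z$, and put $d=\lfloor\frac12\dim Z\rfloor$. Expand $1/P_V=\sum_{j=0}^dh_jt^{-N-j}$ with $h_j\in H^{2j}(Z;\Q)$. In particular $P_V$ divides $t^{N+d}$. Define $w\in\mathrm K^0(Z)\otimes\Q$ by $\ch_j(w)=h_j/(N-1+j)!$, so that
\[
\mu_w(f^{(N-1)})=\Res(f/P_V).
\]
We also write $w$ for its images. Lemma \ref{criterion} gives (a).

For (b) and (c), pass to a term of the decomposition in which the projections are represented and the hypothesis holds. By Lemma \ref{criterion}, hypothesis and conclusion are cohomological identities there. By linearity the hypothesis persists over the spaces $\widetilde Z$ of Lemma \ref{split}, and by injectivity the conclusion may be checked over them. Put $\ell_s=c_1(\Lambda_s)$ and $P_s(t)=(\lambda_s^*P_V)(t-\ell_s)$. Then $P_p=\prod_sP_s$, each $P_s$ divides $(t-\ell_s)^{N+d}$, and
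\begin{equation}\label{sum}
\mu_w(f)=\sum_s\sum_{j\le d}\lambda_s^*\ch_j(w)f^{(j)}(\ell_s),\qquad
\mu_w(f^{(N-1)})=\sum_s\Res(f/P_s).
\end{equation}

(b) Let $f$ be a multiple of $\prod_iP_{p_i}^{m_i+D}$. Its derivatives of order at most $D$ are divisible by $\prod_iP_{p_i}^{m_i}$, hence by $P_p$, hence by each $P_s$. For $j\le d$ consider Taylor's formula
\[
f^{(j)}(\ell_s)=\sum_{i\ge0}f^{(j+i)}(t)\,(\ell_s-t)^i/i!.
\]
Every term is divisible by $P_s$, because either $j+i\le N+2d\le D$ or $i\ge N+d$. The left side is constant in $t$ and $P_s$ is monic of positive degree, so $f^{(j)}(\ell_s)=0$. Thus $\mu_w(f)=0$.

(c) Put $\widehat P_s=P_p/P_s$. The hypothesis, applied in \eqref{sum} to multiples of $P_{p'}\widehat P_s$, says that $\Res(P_{p'}\widehat P_sf/P_s)=0$ for all $s$ and $f$. Since $(P_{p'}P_pf)'\equiv P_{p'}\widehat P_sP_s'f$ modulo $P_s$, we get
\[
\mu_p\big((P_{p'}P_pf)'\big)=\sum_s\Res\big(P_{p'}\widehat P_s(P_s')^2f/P_s\big)=0.\qedhere
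\]
\end{proof}

\section{Algebras of the second type with finite radius of comparison}

Fix a real number $\rho\ge10$ and a non-decreasing function $g:\N\to\N$ with $g(n)\ge n$. We follow the pattern of \cite{V2}, with a different choice of spaces. Write $\theta$ for the trivial line bundle.

Let $X_0$ be a point and $E_0=\theta$. We construct connected finite complexes $X_k=X_{k-1}\times Y_k$ and bundles $E_k$ over $X_k$, and write
\[
n_k=\rank E_k,\qquad d_k=\tfrac12\dim X_k,\qquad c_k=n_k+d_k.
\]
Given stage $k-1$, choose points $\xi_{k,1},\dots,\xi_{k,a_k}\in X_{k-1}$ whose projections are $1/k$-dense in each $X_j$ with $j<k$. Take so many that
\begin{equation}\label{growth}
m_k:=a_kn_{k-1}\ge10k\,g(c_{k-1}).
\end{equation}
Put $\kappa_k=\lceil\rho m_k\rceil$ and $R_k=3\kappa_k+12g(3m_k)$, and let
\[
Y_k=(\CP^{R_k}\times\CP^{\kappa_k})\cup(\CP^{\kappa_k}\times\CP^{R_k})\subseteq\CP^{R_k}\times\CP^{R_k}.
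\]
Let $L_k,L_k'$ be the hyperplane bundles of the two factors, with first Chern classes $x_k,y_k$, and put $W_k=L_k\oplus L_k'$. The standard cell structure gives
\begin{equation}\label{ring}
H(X_k)=\bigotimes_{j\le k}\Q[x_j,y_j]\big/\big(x_j^{R_j+1},\,y_j^{R_j+1},\,(x_jy_j)^{\kappa_j+1}\big).
\end{equation}
Suppressing pull-backs, set $E_k=E_{k-1}\oplus m_kW_k$ and $A_k=\Gamma(\End E_k)$. Thus $n_k=n_{k-1}+2m_k$. Let $A$ be the limit under the unital maps
\[
A_{k-1}\to A_k,\qquad f\mapsto f\oplus\bigoplus_{s=1}^{a_k}f(\xi_{k,s})\otimes1_{W_k}.
\]

By the choice of the points, each non-zero element of $A_j$ eventually vanishes nowhere, so $A$ is simple. Since $n_{k-1}/n_k\to0$, the oscillation over $X_k$ of the normalised trace of an element of $A_j$ tends to zero. So $A$ has a unique tracial state $\tau$, to which these traces converge uniformly. A bundle $V$ over $X_j$ defines a projection over $A$ with $\tau(V)=\rank V/n_j$, and at stage $k\ge j$ this projection is the bundle
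\begin{equation}\label{image}
V\oplus\bigoplus_{j<i\le k}\tau(V)m_iW_i.
\end{equation}

We need two embeddings of bundles over $X_k$:
\begin{equation}\label{embed}
E_k\precsim c_k\theta,\qquad s\theta\precsim(\kappa_k+s)W_k\quad(s\in\N).
\end{equation}
The first is the usual stable range estimate. For the second, view the homogeneous co-ordinates $z_0,\dots,z_{\kappa_k}$ of the first factor as sections of $L_k$. Multiplying polynomials of degree less than $s$ by $\sum_iz_it^i$ defines a bundle map $s\theta\to(\kappa_k+s)L_k$ which is injective over $\CP^{\kappa_k}\times\CP^{R_k}$. The corresponding map for $L_k'$ is injective over the other half of $Y_k$, so together they are injective everywhere.

\begin{prop}\label{radius}
$\rc(A)=\rho$.
\end{prop}

\begin{proof}
The lower bound is Villadsen's Euler class argument. Over $X_j$ take $V=\lfloor\rho m_j\rfloor W_j$. Then $\tau(V)\le\rho$, so by \eqref{ring} and \eqref{image} every image of $V$ has non-zero Euler class. Every image of the bundle $\theta$ over $X_j$ contains a trivial line. Hence $\theta\not\precsim V$ over $A$. As $j\to\infty$ we have $\tau(V)-\tau(\theta)\to\rho$, so $\rc(A)\ge\rho$.

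Conversely, let $r>\rho$, let $d_\tau(a)+r<d_\tau(b)$, and let $\epsilon>0$. By approximation there are $j$, $h$, positive contractions $a',b'\in M_h(A_j)$ and $\delta>0$ with
\[
(a-\epsilon)_+\precsim(a'-\delta)_+,\quad a'\precsim a,\quad b'\precsim b,\quad d_\tau(a)+r<\tau(b').
\]
For $f(t)=\min(1,t/\delta)$ we have $\tau(f(a'))+r<\tau(b')$. By uniform convergence of the traces, for large $k$ we have $\rank(a'-\delta)_++rn_{k-1}\le\rank b'$ at every point of $X_{k-1}$. At stage $k$ there are therefore integers $\alpha,\beta$ with
\[
(a'-\delta)_+\precsim hE_{k-1}\oplus\alpha W_k,\qquad\beta W_k\precsim b',\qquad\beta-\alpha\ge rm_k.
\]
By \eqref{embed}, $hE_{k-1}\precsim(\kappa_k+hc_{k-1})W_k$. By \eqref{growth}, $\kappa_k+hc_{k-1}\le rm_k$ for large $k$. Thus $(a-\epsilon)_+\precsim b$ for all $\epsilon$, and $a\precsim b$.
\end{proof}

\section{Fast dimension growth}

Here is the idea behind the proof. In a block of large rank, the trivial line $E_0\subseteq E_k$ must be grouped with other lines. To keep the dimension small one must use copies of $L_l'$ over one half of $Y_l$ and copies of $L_l$ over the other. The intersection of the halves is too large for the choice to change across it. We begin with the algebraic form of this last statement.

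\begin{lem}\label{algebra}
Let $c,m,N,D,\kappa,R$ be positive integers and $s=2(m+D)+\kappa+N$. Suppose that $c\le m$, $c<N$, $\kappa\ge6m$ and $R\ge\kappa+2s$. For a commutative $\Q$-algebra $H'$ put
\[
H=H'[x,y]\big/\big(x^{R+1},y^{R+1},(xy)^{\kappa+1}\big),\qquad q=(t-x)(t-y).
\]
Let $\mu:H[t]\to H$ be $H$-linear, and put $\nu(f)=\mu(f^{(N-1)})$. If $\mu$ kills $(tq)^{m+D}$ and $\nu$ kills $t^cq^m$, then $\nu(f)\in(x,y)^{\kappa+1-6m}$ for every multiple $f$ of $q^m$.
\end{lem}

\begin{proof}
Put $\Delta=(xy(x-y))^{2m}$. There is $e_x\in\Q[x,y,t]$ with
\[
e_x\equiv\Delta\pmod{(t-x)^m},\qquad e_x\equiv0\pmod{t^c(t-y)^m}.
\]
Indeed, the Taylor polynomial of degree $m-1$ of $\Delta/(t^c(t-y)^m)$ at $t=x$ has coefficients in $\Q[x,y]$, and we multiply it by $t^c(t-y)^m$. Define $e_y$ symmetrically. In the same way there is $e\in\Q[x,t]$ with
\[
e\equiv x^{2s}\pmod{(t-x)^s},\qquad e\equiv0\pmod{t^s}.
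\]

Let $0\le i<c$, so that $(t^i)^{(N-1)}=0$. Then $(t^ie)^{(N-1)}$ is divisible by $t^{s-N}(t-x)^{s-N}$ in $\Q[x,t]$. Work for the moment modulo $y^{\kappa+1}$, where $(t-y)^n$ divides $t^{n+\kappa}$ for every $n$. There $(tq)^{m+D}$ divides $t^{s-N}(t-x)^{s-N}$, so $\nu(t^ie)=0$. Moreover both $e_x(e-x^{2s})$ and $e(e_x-\Delta)$ are divisible by $t^cq^m$. Hence
\[
x^{2s}\nu(t^ie_x)=\nu(t^iee_x)=\Delta\,\nu(t^ie)=0\quad\text{in }H'[x,y]/(x^{R+1},y^{\kappa+1}).
\]
Since $R-2s\ge\kappa$, the element $\nu(t^ie_x)$ of $H$ lies in $J=(x^{\kappa+1},y^{\kappa+1})$. By symmetry so does $\nu(t^ie_y)$, and $\nu(t^i)=0$. So $e_0=\Delta-e_x-e_y$ satisfies $\nu(ue_0)\in J$ for all $u\in H[t]$ of degree less than $c$.

In $\Q[x,y,t]$, the polynomial $e_0$ is divisible by $q^m$ and congruent to $\Delta$ modulo $t^c$. Let $f$ be a multiple of $q^m$ and let $u$ be its remainder modulo $t^c$. Then
\[
\Delta f\equiv e_0f\equiv e_0u\pmod{t^cq^m},
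\]
so $\Delta\nu(f)\in J$. Grade $H$ by total degree in $x$ and $y$. In degrees at most $\kappa$ it agrees with $H'[x,y]$ and $J$ is zero. As $\Delta$ is homogeneous of degree $6m$ and is not a zero divisor in $H'[x,y]$, the components of $\nu(f)$ of degree at most $\kappa-6m$ vanish.
\end{proof}

We return to the algebra $A$ of Section 6. Put $q_j=P_{W_j}=(t-x_j)(t-y_j)$. At stage $k$ the Chern polynomial of the unit is $tT$, where $T=\prod_{j\le k}q_j^{m_j}$. For $K\ge1$ let $\Omega_K$ be the projection over $A$ given by the bundle
\[
\bigoplus_{j<K}\big((R_j-m_j)L_j\oplus(\kappa_j-m_j)L_j'\big)\oplus6m_KW_K
\]
over $X_K$. Its rank lies between $12m_K$ and $12m_K+d_{K-1}$, so $5\le\tau(\Omega_K)\le7$ by \eqref{growth}. By \eqref{image}, at stage $k\ge K$ we have
\begin{equation}\label{Omega}
P_{\Omega_K}=\prod_{j<K}(t-x_j)^{R_j-m_j}(t-y_j)^{\kappa_j-m_j}\prod_{j=K}^kq_j^{b_j},\qquad5m_j\le b_j\le7m_j.
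\end{equation}

\begin{lem}\label{unit}
$[1_A]\notin F_2(\Omega_K\oplus1_A)$ for every $K$.
\end{lem}

\begin{proof}
At stage $k\ge K$, the Chern root $0$ of the unit occurs once and all the others occur at least twice. Therefore
\[
\mu_{E_k}\big((P_{\Omega_K}tT)'\big)=P_{\Omega_K}(0)T(0)
=\pm\prod_{j<K}x_j^{R_j}y_j^{\kappa_j}\prod_{j=K}^k(x_jy_j)^{b_j+m_j}.
\]
This is non-zero by \eqref{ring}, since $8m_j\le\kappa_j$. Apply Lemma \ref{criterion}.
\end{proof}

\begin{lem}\label{small}
Let $p\in A$ be the image of the unit of a block in any AH decomposition of $A$. Suppose that the block has rank $N\ge2$ and dimension at most $g(N)$. Then $[p]\in F_2(\Omega_K\oplus1_A)$ for all large $K$.
\end{lem}

\begin{proof}
Take $w$ from Proposition \ref{block} with $D=2g(N)$. Since $c_0=1$, there is $l\ge1$ with $c_{l-1}<N\le c_l$. Let $K>l$. By Proposition \ref{block}(c) it is enough to show that $w\in F_N(\Omega_K)$.

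Write $c=c_{l-1}$ and $C=m_{l+1}$, and drop the index $l$ from $m_l,\kappa_l,R_l,x_l,y_l,q_l$. By \eqref{growth},
\begin{equation}\label{sizes}
c\le m,\qquad c_l\le C/10,\qquad D\le C/5.
\end{equation}
We work at a sufficiently late stage $k\ge K$ of our own decomposition $(A_k)$. There we put $\mu=\mu_w$, $\nu(f)=\mu(f^{(N-1)})$ and $Q=\prod_{l<j\le k}q_j^{m_j}$.

\emph{Step 1: two relations.} As $p\le1_A$, Proposition \ref{block}(a) and Lemma \ref{criterion} show that $\nu$ kills $tT=P_{E_{l-1}}q^mQ$. By \eqref{embed}, $P_{E_{l-1}}$ divides $t^c$. So
\begin{equation}\label{rel1}
\nu\text{ kills }t^cq^mQ.
\end{equation}
Over $X_{l+1}$ we have $E_{l+1}\precsim c\theta\oplus mW_l\oplus CW_{l+1}$. Proposition \ref{block}(b) gives $w\in F_1(V)$, where $V$ is the bundle
\[
(c+D)\theta\oplus(m+D)W_l\oplus(C+D)W_{l+1}
\]
over $X_{l+1}$. Its rank is at most $n_{l+1}+c+5D\le2n_{l+1}$, so $\tau(V)\le2$. By \eqref{image} and Lemma \ref{criterion},
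\begin{equation}\label{rel2}
\mu\text{ kills }t^{c+D}q^{m+D}Q^2.
\end{equation}
The factor $t^{c+D}q^{m+D}$ is the Chern polynomial of a bundle over $X_l$, so it divides $t^{c+2m+3D+d_l}$. By \eqref{sizes} this exponent is at most $2c_l+3D\le C-N$. Hence $\mu$ also kills $t^{C-N}Q^2$.

\emph{Step 2: removing the levels above $l$.} We have
\[
\frac{Q(0)^4}{Q(t)^3}=\prod_{l<j\le k}(x_jy_j)^{m_j}(1-t/x_j)^{-3m_j}(1-t/y_j)^{-3m_j}.
\]
Since $m_j\ge C$ for $j>l$, the Taylor polynomial of degree $C-1$ of this function at $t=0$ has coefficients which are polynomials in the $x_j$ and $y_j$. Multiplying it by $Q^3$ gives a polynomial $\chi$ which is divisible by $Q^3$ and congruent to $Q(0)^4$ modulo $t^C$.

For $1\le i<N$, the derivative $\chi^{(i)}$ is divisible by $t^{C-N}$, and by $Q^2$ because $i\le C$. These are coprime in the polynomial ring in $t$ and the $x_j,y_j$, so $\chi^{(i)}$ is divisible by their product, and $\mu$ kills $\chi^{(i)}$. Define $\mu_0(f)=\mu(\chi f)$. By Leibniz's rule,
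\[
\nu_0(f):=\mu_0(f^{(N-1)})=\nu(\chi f).
\]
By \eqref{rel1} and \eqref{rel2}, $\nu_0$ kills $t^cq^m$ and $\mu_0$ kills $(tq)^{m+D}$. Since $\nu$ kills $tT$, we also have $\nu_0(T)=Q(0)^4\nu(T)$.

\emph{Step 3: the level $l$.} We claim that
\begin{equation}\label{claim}
Q(0)^4\nu(T)\in(x,y)^{4m+1}.
\end{equation}
If $N>c+2m$, then $\nu_0$ vanishes on all polynomials of degree less than $c+2m$ and kills a monic polynomial of that degree, so $\nu_0=0$. Otherwise $N\le3m$, and
\[
s=2(m+D)+\kappa+N\le\kappa+6g(3m).
\]
Thus $R\ge\kappa+2s$, and Lemma \ref{algebra} applies to $\mu_0$. As $q^m$ divides $T$ and $\kappa\ge10m$, it gives \eqref{claim}.

\emph{Step 4: conclusion.} A monomial in $x,y$ of degree $4m+1$ is divisible by $x^{2m+1}$ or by $y^{2m+1}$. Since $R-2m>\kappa$, its product with $x^{R-2m}y^{\kappa-2m}$ is zero in \eqref{ring}. By \eqref{Omega} we can write $P_{\Omega_K}=ST$, where $S(0)$ is a multiple of $x^{R-2m}y^{\kappa-2m}Q(0)^4$. As $\nu$ kills $tT$, we obtain from \eqref{claim} that
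\[
\nu(P_{\Omega_K}f)=f(0)S(0)\nu(T)=0
\]
for all $f$. By Lemma \ref{criterion}, $w\in F_N(\Omega_K)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(B)}]
Consider first the algebra $A$ of Section 6, with an arbitrary AH decomposition $(B_j)$. For large $j$ all blocks of $B_j$ have rank at least two. Suppose that for such a $j$ they all satisfy $\dim\le g(\rank)$. Their units sum to $1_A$, so Lemma \ref{small} gives $[1_A]\in F_2(\Omega_K\oplus1_A)$ for large $K$. This contradicts Lemma \ref{unit}.

Now let $r>0$ and an arbitrary function $g_0$ be given. Choose $n$ with $\rho:=nr\ge10$, and a non-decreasing $g:\N\to\N$ with $g(N)\ge\max(N,g_0(nN))$. Let $A$ be the resulting algebra. Then $M_n(A)$ is a simple unital AH algebra with a unique tracial state, and $\rc(M_n(A))=r$ by Proposition \ref{radius} and \eqref{known}.

Take any AH decomposition of $M_n(A)$. From some term on there is a projection $e$ whose image is equivalent to $1_A\otimes e_{11}$ and for which $n$ copies of $e$ are equivalent to the unit. Cutting down by $e$ gives an AH decomposition of $A$ with the same dimensions and with ranks divided by $n$. By the first paragraph, every sufficiently late term of the original decomposition has a block of some rank $nN$ and of dimension greater than $g(N)\ge g_0(nN)$.
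\end{proof}

Finally, take $g(N)=hN$ in Section 6, for a positive integer $h$. Then $\dim X_k/n_k\to4\rho+36h$, so
\[
\rc(A)=\rho\qquad\text{and}\qquad h\le\drr(A)\le4\rho+36h.
\]
Thus the dimension-rank ratio is not bounded in terms of the radius of comparison even among simple AH algebras for which both are finite.

\end{document}
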